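# Bell's Inequality in Two-Mode Squeezed States: Sharp Tolerance to the Squeezing Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the squeezing angle $\varphi$ of a two-mode squeezed state can stray before violation of the CHSH inequality is lost. For binned-position pseudo-spin operators, the known violation domain at large squeezing parameter $r$ is $\varphi\lesssim0.34\,e^{-r}$. We prove that the true boundary is exponentially further out, at $\varphi=c_*e^{-2r/3}$ with $c_*\simeq0.3076$. A resonant bin size gives a violation up to this line, and no bin size gives one beyond it. We then allow arbitrary local measurements and obtain the maximal CHSH value in closed form, for every $r>0$ and every probability distribution of $\varphi$. It exceeds 2 unless the distribution is uniform. Finally, we show that one fixed set of observables can violate the inequality at all angles outside an arbitrarily small arc, which is the best possible.

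## I. Introduction

Two-mode squeezed states are the normalizable versions of the Einstein-Podolsky-Rosen state. They are produced by parametric amplifiers, and more generally whenever a classical background creates pairs of quanta. To test Bell's inequality on them in the Clauser-Horne-Shimony-Holt (CHSH) form [1], one usually builds pseudo-spin operators out of each mode. When the source is not under control, as in cosmic inflation, it is important to know which squeezing angles such a test tolerates.

Martin and Vennin [2] addressed this question for Larsson's operators [3], which divide the position axis into bins of size $\ell$. Following the main bump of the Bell value as a function of $\ell$, they found a violation for $r\gtrsim1.12$ and $\varphi\lesssim0.34\,e^{-r}$. They also observed numerically that secondary peaks can exceed 2 outside this domain, but their approximation could not follow these peaks. The criterion was used again in Ref. [4], and the same operators were later studied at unequal times [5] and at finite temperature [6]. To our knowledge, the actual extent of the violation domain has remained unknown.

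Other operators are less sensitive to $\varphi$. The Fock-space pseudo-spins of Chen et al. [7] give the value $2\sqrt{1+\tanh^2(2r)\cos^2(2\varphi)}$ once the settings are adapted to $\varphi$ [4]. Gour et al. [8] showed that, at $\varphi=0$, they are optimal among pseudo-spins whose $z$ component is the parity. These results concern a sharply defined angle and a restricted class of measurements. For mixed states, finding the optimal operators is recognized as a difficult problem [6].

This article contains three results. Firstly, we solve the large-squeezing problem of Ref. [2], with the sharp exponent, the sharp constant and a converse that covers all bin sizes. Secondly, for the mixed states produced by a random squeezing angle, we find the exact maximum of the CHSH value over all local measurements. Thirdly, we find the best value that can be guaranteed when the angle is only known to lie in a given set.

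Section II fixes the notation, and Sec. III exhibits the resonance behind the first result. The violation domain is given in Sec. IV. Section V treats arbitrary measurements, and Sec. VI concludes. The proofs occupy four appendices. All decimal numbers are evaluations of the displayed formulas.

## II. Squeezed States and Pseudo-Spin Operators

With $t=\tanh r$, the state under study is

$$
|\Psi_\varphi\rangle=\sqrt{1-t^2}\,\sum_{n\ge0}e^{-2in\varphi}\,t^n\,|n,n\rangle , \tag{1}
$$

where $\varphi$ is defined modulo $\pi$. Its wavefunction [2] can be written as

$$
\Psi\propto\exp\left[-\frac{1+ih}{4\sigma_+^2}(Q_1+Q_2)^2-\frac{1-ih}{4\sigma_-^2}(Q_1-Q_2)^2\right], \tag{2}
$$

with

$$
\sigma_\pm^2=e^{\pm2r}\cos^2\varphi+e^{\mp2r}\sin^2\varphi,\qquad h=\sinh(2r)\sin(2\varphi).
$$

Given Hermitian operators $A_0,A_1,B_0,B_1$ of norm at most one, the Bell operator is

$$
\hat{\mathcal B}=A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1), \tag{3}
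$$

and a violation means $\langle\hat{\mathcal B}\rangle>2$.

Larsson's operators act on a wavefunction according to

$$
(S_z\psi)(Q)=s(Q)\,\psi(Q),\qquad (S_+\psi)(Q)=\frac{1+s(Q)}2\,\psi(Q+\ell),
$$

where $s(Q)=(-1)^{\lfloor Q/\ell\rfloor}$. One also sets $S_-=S_+^\dagger$ and $S_x=S_++S_-$. As in Ref. [2], both observers use the same $\ell$ and measure combinations $\cos\theta\,S_z+\sin\theta\,S_x$.

The reflection $Q\to-Q$ preserves $S_x$ and reverses $S_z$. Applied to both modes it preserves the state, so the $xz$ correlators vanish. Optimizing over the four polar angles then gives [2]

$$
\mathcal B(\ell)=2\sqrt{C_{zz}^2+C_{xx}^2},\qquad C_{aa}=\langle S_a\otimes S_a\rangle . \tag{4}
$$

This quantity is even in $\varphi$ and has period $\pi/2$. Whenever we discuss it, we therefore take $0\le\varphi\le\pi/4$. In this range,

$$
\tan^2\varphi\le\frac{\sigma_-^2}{\sigma_+^2}\le\min\{1,\ \tan^2\varphi+e^{-4r}\}. \tag{5}
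$$

## III. Bell's Inequality at Resonance

Let us introduce

$$
x_\pm=\frac{\sigma_\pm}{\ell},\qquad \tau_\pm=\frac{2h}{\pi x_\pm^2},\qquad \kappa=h\,\frac{\sigma_-^2}{\sigma_+^2}.
$$

The parameter $\kappa$ does not depend on $\ell$, and

$$
\tau_+\,x_-^2=2\kappa/\pi . \tag{6}
$$

Because the phase in Eq. (2) is quadratic, translating both positions by $\ell$ multiplies the wavefunction by a plane wave. As $\varphi$ grows, this wave averages $C_{xx}$ to zero, which is why the bump disappears.

However, $S_+$ also contains a grating of period $2\ell$. When $\tau_+$ is an integer, a harmonic of the grating cancels the plane wave. The first such resonance, $\tau_+=1$, occurs at

$$
\ell_{\rm res}=\sigma_+\sqrt{\frac{\pi}{2h}} , \tag{7}
$$

which is close to $\sqrt{\pi/(2\varphi)}$ for large $r$ and small $\varphi$. The correlator $C_{zz}$ stays close to one as long as $\sigma_-\simeq e^r\varphi$ is small compared with $\ell_{\rm res}$. This requires $\varphi\ll e^{-2r/3}$, which explains the new exponent.

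To make this precise, define

$$
Z(x)=\frac8{\pi^2}\sum_{k=1,3,5,\dots}\frac{e^{-\pi^2k^2x^2/2}}{k^2},\qquad
\varepsilon(x)=2\sum_{n\ge1}e^{-\pi^2n^2x^2/8}.
$$

Appendix A shows that, for every $r$, $\varphi$ and $\ell$,

$$
|C_{zz}-Z(x_-)|\le\varepsilon(2x_+), \tag{8}
$$

and that, with $a=2\sqrt{2/\pi}$,

$$
1-ax\le Z(x)\le1-ax\left(1-e^{-1/(2x^2)}\right). \tag{9}
$$

At $\ell=\ell_{\rm res}$ one has $x_+^2=2h/\pi$ and $x_-^2=2\kappa/\pi$, and the same appendix gives

$$
\left|C_{xx}+\frac2\pi\exp\left(-\frac1{2x_+^2}-\frac{\pi^2x_-^2}8\right)\right|
\le\varepsilon(x_+)+\frac{6\sigma_-^2}{\pi\sigma_+^2}. \tag{10}
$$

These bounds are effective at moderate squeezing. Suppose that

$$
r\ge3,\qquad 0.34\,e^{-r}\le\varphi\le0.25\,e^{-2r/3}. \tag{11}
$$

Then $0.999\,e^{2r}\varphi\le h\le e^{2r}\varphi$. Together with Eq. (5), this gives $x_+^2\ge4.32$, $x_-^2\le0.0101$, $\sigma_-^2/\sigma_+^2\le0.0012$ and $\varepsilon(x_+)\le0.01$. Equations (8)–(10) yield $C_{zz}\ge0.839$ and $C_{xx}\le-0.547$. Hence $\mathcal B(\ell_{\rm res})>2$ throughout the region (11), which lies beyond the criterion of Ref. [2].

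At $r=3$ and $\varphi=0.03$, for instance, the bounds give $\ell_{\rm res}\simeq7.2$ and $\mathcal B(\ell_{\rm res})>2.09$. Reference [2] reports a secondary violation at this point and notes that the standard polar angles miss it. The sign of $C_{xx}$ accounts for this, since those angles give $\sqrt2\,(C_{zz}+C_{xx})$.

## IV. The Violation Domain in Squeezing Parameter Space

Along the curve $\varphi=c\,e^{-2r/3}$, one has $\kappa\to c^3$ as $r\to\infty$. Equations (8) and (10) then show that $\mathcal B(\ell_{\rm res})^2/4$ tends to

$$
F(c)=\left[\frac8{\pi^2}\sum_{k=1,3,5,\dots}\frac{e^{-\pi k^2c^3}}{k^2}\right]^2+\frac4{\pi^2}\,e^{-\pi c^3/2}. \tag{12}
$$

This function decreases strictly from $1+4/\pi^2$ to $0$. Let $c_*$ be the solution of $F(c_*)=1$. By Eq. (9), the bracket equals $1-4c^{3/2}/\pi$ to within $10^{-11}$ for $c\le0.308$. This gives $F(0.307)\simeq1.0010$ and $F(0.308)\simeq0.9992$, so that $c_*\simeq0.3076$.

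Appendix B proves that no other bin size improves on this resonance.

**Theorem 1.**

1. If $0<c<c_*$, then for all sufficiently large $r$, every $\varphi\in[0,c\,e^{-2r/3}]$ admits a bin size with $\mathcal B(\ell)>2$.
2. If $c>c_*$, then for all sufficiently large $r$, one has $\mathcal B(\ell)<2$ for every $\varphi\in[c\,e^{-2r/3},\pi/4]$ and every $\ell>0$.
3. If $r\to\infty$ and $\varphi\,e^{2r/3}\to c\in(0,\infty)$, then $\sup_\ell\mathcal B(\ell)\to2\sqrt{\max\{1,F(c)\}}$.

The tolerated range of angles is therefore wider than that of Ref. [2] by a factor of about $0.9\,e^{r/3}$. The violation in the new region is substantial. For $e^{-r}\ll\varphi\ll e^{-2r/3}$, Eqs. (8)–(10) give

$$
\mathcal B(\ell_{\rm res})\to2\sqrt{1+4/\pi^2}\simeq2.37 .
$$

## V. Optimal Bell Operators for an Uncontrolled Angle

Theorem 1 assumes that $\ell$ can be tuned to $\varphi$. We now suppose that $\varphi$ changes from run to run, independently of the settings, and we allow any observables in Eq. (3). This includes unsharp measurements and local ancillas.

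If $\varphi$ is drawn from a probability measure $\mu$, the state is

$$
\rho_\mu=\int|\Psi_\varphi\rangle\langle\Psi_\varphi|\,d\mu(\varphi).
$$

Define

$$
\mu_k=\int e^{-2ik\varphi}\,d\mu,\qquad
\eta_k=\frac{2t^k}{1+t^{2k}},\qquad
K(\mu)=\max_{k\ge1}\ \eta_k|\mu_k| .
$$

The maximum exists because $\eta_k$ decreases to zero. Notice that $\eta_1=\tanh(2r)$.

**Theorem 2.** For every $r>0$ and every $\mu$,

$$
\max_{A_0,A_1,B_0,B_1}\operatorname{Tr}\big(\rho_\mu\hat{\mathcal B}\big)=2\sqrt{1+K(\mu)^2}. \tag{13}
$$

The proof is in Appendix C. The maximum is attained by pairing the Fock states $|n\rangle$ and $|n+k\rangle$, where $k$ realizes $K(\mu)$. Pairing Schmidt vectors goes back to Gisin and Peres [9], and these particular operators are due to Larsson [10]. The new ingredient is the upper bound, valid for all measurements on these mixed states.

For a sharply defined angle, Eq. (13) reduces to the value of Chen et al., in agreement with Ref. [8] and with the pure-state optimum suggested by Liang and Doherty [11]. For Gaussian jitter of variance $v$, it gives

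$$
2\sqrt{1+e^{-4v}\tanh^2(2r)} .
$$

More generally, the inequality can be violated unless all $\mu_k$ with $k\ge1$ vanish. In that case $\mu$ is uniform and $\rho_\mu$ is separable. Violation under fluctuating phases was found earlier for a single delocalized photon by Brask, Chaves and Brunner [12].

Higher harmonics can be decisive. Let $\varphi$ equal $0$ or $\pi/2$ with equal probabilities. Equation (13) gives $2\sqrt{1+\eta_2^2}$, which tends to $2\sqrt2$ at large $r$. In contrast, the pseudo-spins of Refs. [3,7,8] give no violation at all. Indeed, shifting $\varphi$ by $\pi/2$ applies the parity to the second mode. In each of these families, the parity preserves one spin component and reverses the other two. After averaging, $B_0$ and $B_1$ become multiples of the same operator, so the Bell value is at most 2.

The same argument shows that a fixed test from these families never works at both $\varphi$ and $\varphi+\pi/2$. It therefore covers at most half of the angles.

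This limitation can be removed. Suppose that $\varphi$ is only known to belong to a nonempty closed set $E\subset\mathbb R/\pi\mathbb Z$. Call a *test* a finite mixture of choices of the four observables, selected by shared randomness.

**Theorem 3.** For every $r>0$,

$$
\sup_{\rm tests}\ \min_{\varphi\in E}\ \langle\hat{\mathcal B}\rangle_\varphi=2\sqrt{1+K_E^2},
\qquad K_E=\min_{\operatorname{supp}\mu\subset E}K(\mu). \tag{14}
$$

One has $K_E>0$ if and only if $E$ is not the whole circle. In that case there is also a single choice of four $\pm1$-valued observables, without shared randomness, that gives a violation at every $\varphi\in E$.

The proof is in Appendix D. For $E=[-\Delta,\Delta]$ with any $\Delta<\pi/2$, we also obtain there the explicit bound

$$
K_E\ge\frac{\eta_L}{2L},\qquad L=\left\lceil\frac{2}{\cos^2\Delta}\right\rceil . \tag{15}
$$

## VI. Discussion and Conclusion

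The law $\varphi\lesssim0.34\,e^{-r}$ describes one peak of the Bell value. Once all bin sizes are taken into account, the binned-position test works up to $c_*e^{-2r/3}$ and no further. The narrowness of this window is a property of the operators. With the best observables, a violation survives at every $r>0$ under any non-uniform fluctuation of the angle, and Eqs. (13) and (14) give its exact size.

Let us state the scope of these results. Theorem 1 is asymptotic in $r$, with Eq. (11) as an explicit counterpart at finite $r$. Its converse applies to the family optimized in Ref. [2], namely equal bins and directions in the $xz$ plane. We have not re-examined the numerical threshold $r\gtrsim1.12$ for that family. Theorems 2 and 3 hold at all $r>0$, but they do not include losses or thermal noise. The practical obstacles to measuring pseudo-spins on the sky, discussed in Ref. [4], are not affected.

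## Appendix A: Correlation Functions of the Binned Operators

Set $u=(Q_1+Q_2)/\ell$ and $d=(Q_1-Q_2)/\ell$. Under $|\Psi|^2$, these are independent centered Gaussian variables with standard deviations $x_+$ and $x_-$. We write $\mathbb E$ for the corresponding average.

### 1. The correlator $C_{zz}$

At fixed $d$, the product $s(Q_1)s(Q_2)$ has period 2 in $u$. Its mean over a period is the triangle wave

$$
\Lambda(d)=1-2\operatorname{dist}(d,2\mathbb Z)=\frac8{\pi^2}\sum_{k=1,3,\dots}\frac{\cos(\pi kd)}{k^2},
$$

and $\mathbb E\Lambda(d)=Z(x_-)$. Its other Fourier coefficients have modulus at most one, and $\mathbb E\,e^{i\pi nu}=e^{-\pi^2n^2x_+^2/2}$. This proves Eq. (8).

Equation (9) follows by averaging

$$
|d|\,\mathbf 1_{|d|\le1}\le\operatorname{dist}(d,2\mathbb Z)\le|d| .
$$

We also need a bound for large bins. The variables $Q_1$ and $Q_2$ have equal variances and correlation coefficient

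$$
\varrho=\frac{\sigma_+^2-\sigma_-^2}{\sigma_+^2+\sigma_-^2}\ge0 .
$$

Expand $s$ in orthonormal Hermite polynomials, with coefficients $s_n$. Mehler's formula gives $C_{zz}=\sum_n\varrho^ns_n^2$. Here $\sum_n s_n^2=1$, and $s_0=0$ because $s$ is odd almost everywhere. Thus $0\le C_{zz}\le\varrho$, and Eq. (5) gives

$$
1-C_{zz}^2\ge1-C_{zz}\ge\sigma_-^2/\sigma_+^2\ge\varphi^2 . \tag{A1}
$$

### 2. The correlator $C_{xx}$

One has $C_{xx}=2\operatorname{Re}(I_++I_-)$, with $I_\pm=\langle S_+\otimes S_\pm\rangle$. For each mode, take as integration variable the midpoint of the two positions connected by $S_\pm$. This amounts to the Weyl representation used in Ref. [6]. The midpoints range over $[\ell/2,3\ell/2)+2\ell\mathbb Z$.

The integrand is then $\Psi^*(u-1,d)\Psi(u+1,d)$ for $I_+$, and $\Psi^*(u,d-1)\Psi(u,d+1)$ for $I_-$. Inserting Eq. (2) gives

$$
I_+=e^{-1/(2x_+^2)}\,\mathbb E\big[\chi\,e^{-i\pi\tau_+u/2}\big],\qquad
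I_-=e^{-1/(2x_-^2)}\,\mathbb E\big[\chi\,e^{i\pi\tau_-d/2}\big]. \tag{A2}
$$

Here $\chi(u,d)=1$ if both $u+d$ and $u-d$ belong to $[1,3)+4\mathbb Z$, and $\chi=0$ otherwise.

When either variable is fixed, $\chi$ is the indicator of the intersection of two half-circles of $\mathbb R/4\mathbb Z$, hence of a single arc. At fixed $d$, this arc has length $1+\Lambda(d)$. It is centered at $u=2$ for $|d|\le1$ and at $u=0$ for $|d-2|\le1$, and these statements extend with period 4 in $d$. The coefficients in $\chi=\sum_n\chi_n(d)\,e^{i\pi nu/2}$ therefore satisfy

$$
\chi_0=\frac{1+\Lambda(d)}4,\qquad
\chi_1=-\frac1\pi\cos\frac{\pi d}2,\qquad
|\chi_n|\le\frac1{\pi|n|}\quad(n\ne0). \tag{A3}
$$

In particular, $|\chi_n|\le1/2$ for all $n$. The series converges in $L^2$ over a period, so it can be integrated term by term against the Gaussian weight. We obtain

$$
I_+=e^{-1/(2x_+^2)}\sum_{n\in\mathbb Z}\mathbb E[\chi_n(d)]\,
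\exp\left[-\frac{\pi^2x_+^2}8(n-\tau_+)^2\right], \tag{A4}
$$

and in the same way

$$
\left|\mathbb E\chi-\frac{1+Z(x_-)}4\right|\le\frac{\varepsilon(x_+)}2 . \tag{A5}
$$

### 3. A uniform bound on the oscillatory integrals

Consider $I_\pm$ and fix the variable that does not appear in its phase. Let $f$ be the Gaussian density of the other variable, with standard deviation $x$.

The jumps of $\chi$ form at most two arithmetic progressions of step 4. Since $f$ is unimodal, its sum over each progression is at most $f(0)+1/4$. The total variation of $f$ is $2f(0)$, so that of $\chi f$ is at most $4f(0)+1/2$.

Now $f(0)=1/(\sqrt{2\pi}\,x)$ and $x^{-1}e^{-1/(2x^2)}\le e^{-1/2}$. Hence

$$
e^{-1/(2x^2)}\left[4f(0)+\tfrac12\right]<\tfrac32 .
$$

One integration by parts in Eq. (A2), together with $\tau_-\ge\tau_+$, gives

$$
|I_\pm|\le\frac3{\pi\tau_\pm},\qquad |C_{xx}|\le\frac4{\tau_+}. \tag{A6}
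$$

At $\tau_+=1$, the term $n=1$ of Eq. (A4) equals $-\pi^{-1}\exp[-1/(2x_+^2)-\pi^2x_-^2/8]$. The other terms contribute at most $\varepsilon(x_+)/2$ in modulus. Moreover $\tau_-=\sigma_+^2/\sigma_-^2$, so Eq. (A6) controls $I_-$. This proves Eq. (10).

## Appendix B: The Large Squeezing Limit

This appendix proves Theorem 1. Uniform statements are established by considering arbitrary sequences with $r\to\infty$ and passing to subsequences.

For $r\ge1$ one has $e^{2r}\varphi/\pi\le h\le e^{2r}\varphi$. It is convenient to write

$$
G(x)=Z(x)^2+\frac4{\pi^2}e^{-\pi^2x^2/4},
$$

so that $F(c)=G\big(\sqrt{2c^3/\pi}\big)$. Both $Z$ and $G$ are positive and strictly decreasing.

### 1. Violation below the boundary

Let $\varphi\le c\,e^{-2r/3}$.

If $\varphi\ge e^{-3r/2}$, choose $\ell=\ell_{\rm res}$. Then $x_+^2=2h/\pi\to\infty$. By Eq. (5), $\sigma_-/\sigma_+\to0$ and $\kappa\le c^3+o(1)$. Equations (8) and (10) give

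$$
\mathcal B^2/4=G\big(\sqrt{2\kappa/\pi}\big)+o(1)\ge F(c)+o(1). \tag{B1}
$$

If $\varphi<e^{-3r/2}$, choose $\ell=1$. Then $x_-\to0$ and $x_+\to\infty$, so $C_{zz}\to1$, $I_-\to0$ and $\mathbb E\chi\to1/2$. The phase in $I_+$ has standard deviation $h/\sigma_+=O(e^{-r/2})$. Hence $I_+\to1/2$ and $\mathcal B\to2\sqrt2$.

This proves part 1.

### 2. Upper bound for arbitrary bin sizes

Take any sequence with $c\,e^{-2r/3}\le\varphi\le\pi/4$, where $c>0$ is fixed, and with arbitrary $\ell$. Then $h\to\infty$. Since $\kappa\ge h\tan^2\varphi$ and the right-hand side increases with $\varphi$, one has $\liminf\kappa\ge c^3$.

We may assume that $\kappa\to\kappa_\infty\in[c^3,\infty]$ and that one of the following four cases holds.

**Case (a): $x_+\le e^{r/6}$.** Equation (A6) gives

$$
|C_{xx}|\le\frac{2\pi x_+^2}{h}\le\frac{2\pi^2e^{-5r/3}}{\varphi}=o(\varphi).
$$

By Eq. (A1), $\mathcal B<2$ eventually.

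In the remaining cases we assume $x_+>e^{r/6}$, so that $\varepsilon(x_+)=O(\exp(-e^{r/3}))$.

**Case (b): $x_-\to\infty$.** Since $x_+\ge x_-$, Eqs. (8) and (A5) give $C_{zz}=O(e^{-x_-^2})$ and $\mathbb E\chi=1/4+O(e^{-x_-^2})$. Dropping the phases in Eq. (A2),

$$
|C_{xx}|\le2\left(1+e^{-1/(2x_-^2)}\right)\mathbb E\chi=1-\frac1{4x_-^2}+O(x_-^{-4}).
$$

Again $\mathcal B<2$ eventually.

**Case (c): $x_-\to0$.** Equation (5) gives $x_-\ge x_+\varphi\ge c\,e^{-r/2}$, so the error in Eq. (8) is $o(x_-)$. By Eq. (9),

$$
1-C_{zz}^2\ge1-C_{zz}=[a+o(1)]\,x_- .
$$

On the other hand, Eqs. (6) and (A6) give $|C_{xx}|\le2\pi x_-^2/\kappa=O(x_-^2)$. Thus $\mathcal B<2$ eventually.

**Case (d): $x_-\to x\in(0,\infty)$.** Here $C_{zz}\to Z(x)<1$. Also $\tau_-\to\infty$, so $I_-\to0$. By Eq. (6), $\tau_+\to\tau=2\kappa_\infty/(\pi x^2)\in(0,\infty]$.

If $\tau=\infty$, then $I_+\to0$ by Eq. (A6). If $\tau$ is finite and not an integer, then $I_+\to0$ by Eq. (A4). In both situations $\mathcal B\to2Z(x)<2$.

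If $\tau$ is an integer $m\ge1$, only the term $n=m$ of Eq. (A4) can survive. Put $y=\sqrt{2\kappa_\infty/\pi}$, so that $x=y/\sqrt m$. Equation (A3) gives

$$
\limsup\frac{\mathcal B^2}4\le
\begin{cases}
G(y), & m=1,\\[4pt]
G_m(y)\equiv Z\!\left(\dfrac y{\sqrt m}\right)^2+\dfrac4{\pi^2m^2}, & m\ge2 .
\end{cases}
$$

### 3. Higher resonances

We claim that $G_m(y)<\max\{1,G(y)\}$ for all $y>0$ and $m\ge2$.

If $y\le0.08$, Eq. (9) gives

$$
G(y)\ge G(0.08)>1.15>1+\pi^{-2}\ge G_m(y).
$$

If $y\ge0.08$, Eq. (9) gives $Z(y/\sqrt m)\le Z(0.08/\sqrt m)\le1-0.127/\sqrt m$. Therefore

$$
G_m(y)\le1-\frac{0.24}{\sqrt m}+\frac{0.41}{m^2}<1 .
$$

This proves the claim.

### 4. Completion of the proof

In case (d) with integer $\tau$, we have $G(y)=F(\kappa_\infty^{1/3})\le F(c)$. If $c>c_*$, then $F(c)<1$. All four cases then lead to $\mathcal B<2$ eventually, and no sequence can contradict part 2.

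If $\varphi\,e^{2r/3}\to c\in(0,\infty)$, then $\kappa_\infty=c^3$. The four cases, applied with lower cutoff $c/2$, show that

$$
\limsup_{r\to\infty}\ \sup_\ell\ \mathcal B(\ell)^2/4\le\max\{1,F(c)\}.
$$

The value $F(c)$ is approached at $\ell_{\rm res}$, by Eq. (B1). The value 1 is approached as $\ell\to0$ at fixed $r$, where Eqs. (A2) and (A5) give $I_\pm\to1/4$. This proves part 3. ∎

## Appendix C: The Maximal Value for a Random Angle

This appendix proves Theorem 2. Write

$$
\rho_\mu=\sum_{n,m}\rho_{nm}|n,n\rangle\langle m,m|,\qquad \rho_{nm}=(1-t^2)\,t^{n+m}\mu_{n-m},
$$

and set $p_n=\rho_{nn}$ and $K=K(\mu)\le1$. For $|n-m|=k\ge1$,

$$
|\rho_{nm}|=\eta_k|\mu_k|\,\frac{p_n+p_m}2\le K\,\frac{p_n+p_m}2 . \tag{C1}
$$

### 1. Upper bound

Let $M_{mn}=\langle m,m|\hat{\mathcal B}|n,n\rangle$. This matrix is Hermitian and $\sum_{n,m}|\rho_{nm}|<\infty$. Equation (C1) therefore gives

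$$
\operatorname{Tr}(\rho_\mu\hat{\mathcal B})=\sum_{n,m}\rho_{nm}M_{mn}
\le\sum_np_n\Big(|M_{nn}|+K\sum_{m\ne n}|M_{mn}|\Big). \tag{C2}
$$

It suffices to bound each parenthesis by $2\sqrt{1+K^2}$.

Fix $n$, and let $a_j=A_j|n\rangle$ and $b_j=B_j|n\rangle$. These vectors have norm at most one, and their $n$-th components are real. In components,

$$
M_{mn}=(a_0)_m(b_0+b_1)_m+(a_1)_m(b_0-b_1)_m .
$$

Let $W$ be the diagonal operator with entry 1 at position $n$ and entry $K$ elsewhere. By the Cauchy-Schwarz inequality, the parenthesis in Eq. (C2) is at most

$$
\|W(b_0+b_1)\|+\|W(b_0-b_1)\| . \tag{C3}
$$

The vectors with real $n$-th component form a real Hilbert space, with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. The expression (C3) is convex in $b_0$ and in $b_1$. Every point of the unit ball is a convex combination of unit vectors, so we may assume $\|b_0\|=\|b_1\|=1$.

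As in the two-qubit analysis of Ref. [13], we can then write

$$
b_0+b_1=2\cos\theta\;w,\qquad b_0-b_1=2\sin\theta\;w',
$$

with $w,w'$ orthonormal in this real space. Bessel's inequality for the unit vector $|n\rangle$ gives $w_n^2+w_n'^2\le1$. Consequently,

$$
\|Ww\|^2+\|Ww'\|^2=2K^2+(1-K^2)(w_n^2+w_n'^2)\le1+K^2 .
$$

A last application of the Cauchy-Schwarz inequality bounds (C3) by $2\sqrt{1+K^2}$, as required.

### 2. Observables that attain the bound

For $k\ge1$, let $J_k$ be the set of $n\ge0$ for which $\lfloor n/k\rfloor$ is even. The pairs $\{n,n+k\}$ with $n\in J_k$ partition the Fock basis. On each pair define

$$
s_z=|n\rangle\langle n|-|n+k\rangle\langle n+k|,\qquad
s_\delta=e^{i\delta}|n\rangle\langle n+k|+{\rm h.c.},
$$

and take

$$
A_0=s_z,\qquad A_1=s_\delta,\qquad B_{0,1}=\cos\theta\,s_z\pm\sin\theta\,s_{\delta=0}.
$$

In the state $|\Psi_\varphi\rangle$, this pair contributes

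$$
2(p_n+p_{n+k})\left[\cos\theta+\eta_k\sin\theta\,\cos(2k\varphi-\delta)\right] \tag{C4}
$$

to $\langle\hat{\mathcal B}\rangle$. The weights $p_n+p_{n+k}$ add up to one. Choose the $k$ that realizes $K$, together with $\delta=-\arg\mu_k$ and $\tan\theta=K$. Averaging over $\mu$ then gives $2\sqrt{1+K^2}$. ∎

## Appendix D: The Guaranteed Value on a Set of Angles

This appendix proves Theorem 3 and Eq. (15).

For any test and any $\mu$ supported in $E$, the minimum over $E$ is at most the $\mu$-average. By Theorem 2, that average is at most $2\sqrt{1+K(\mu)^2}$. This gives the upper bound in Eq. (14).

Conversely, let $\mathcal F$ be the set of finite convex combinations

$$
f(\varphi)=\sum_jq_j\,\eta_{k_j}\cos(2k_j\varphi-\delta_j).
$$

Mixing the observables of Appendix C with probabilities $q_j$ and a common $\theta$ gives the value $2\cos\theta+2f(\varphi)\sin\theta$.

The probability measures on $E$ form a convex, weak-* compact set, and $\int f\,d\mu$ is bilinear and continuous in each argument. The minimax theorem [14] therefore allows the two extrema to be exchanged:

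$$
\sup_{f\in\mathcal F}\ \min_{E}f=\min_\mu\ \sup_{f\in\mathcal F}\int f\,d\mu=\min_\mu K(\mu)=K_E .
$$

Taking $\tan\theta=K_E$ proves Eq. (14). The minimum over $\mu$ is attained because $K$ is lower semicontinuous. Since $K(\mu)=0$ only for the uniform measure, $K_E=0$ exactly when $E$ is the whole circle.

To remove the shared randomness when $K_E>0$, pick $f\in\mathcal F$ with $\min_Ef>0$. Choose disjoint pairs $\{n_j,n_j+k_j\}$, of weights $P_j=p_{n_j}+p_{n_j+k_j}$. On the $j$-th pair, use the observables of Appendix C with phase $\delta_j$ and angle $\theta_j=\lambda q_j/P_j$. On all other Fock states, let the four observables act as the identity. Equation (C4) gives, uniformly in $\varphi$,

$$
\langle\hat{\mathcal B}\rangle_\varphi=2+2\lambda f(\varphi)+O(\lambda^2).
$$

For small $\lambda>0$, this exceeds 2 on all of $E$.

Finally, let $E=[-\Delta,\Delta]$, with $L$ as in Eq. (15). On $E$, the Fejér kernel satisfies

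$$
1+2\sum_{k=1}^L(-1)^k\Big(1-\frac k{L+1}\Big)\cos(2k\varphi)\le\frac1{(L+1)\cos^2\varphi}\le\frac12 .
$$

Averaging over any $\mu$ supported in $E$ gives $1-L\max_{1\le k\le L}|\mu_k|\le1/2$. Since $\eta_k\ge\eta_L$ for $k\le L$, Eq. (15) follows. ∎

## References

[1] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[2] J. Martin and V. Vennin, *Bell's inequalities for continuous-variable systems in generic squeezed states*, arXiv:1605.02944.

[3] J.-Å. Larsson, Phys. Rev. A **70**, 022102 (2004), arXiv:quant-ph/0310140.

[4] J. Martin and V. Vennin, *Obstructions to Bell CMB experiments*, arXiv:1706.05001.

[5] K. Ando and V. Vennin, *Bipartite temporal Bell inequalities for two-mode squeezed states*, arXiv:2007.00458.

[6] G. Singh, K. Wurtz and E. Martín-Martínez, *Phase space analysis of Bell inequalities for mixed Gaussian states*, arXiv:2501.04078.

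[7] Z.-B. Chen, J.-W. Pan, G. Hou and Y.-D. Zhang, Phys. Rev. Lett. **88**, 040406 (2002).

[8] G. Gour, F. C. Khanna, A. Mann and M. Revzen, Phys. Lett. A **324**, 415 (2004), arXiv:quant-ph/0308063.

[9] N. Gisin and A. Peres, Phys. Lett. A **162**, 15 (1992).

[10] J.-Å. Larsson, Phys. Rev. A **67**, 022108 (2003).

[11] Y.-C. Liang and A. C. Doherty, Phys. Rev. A **73**, 052116 (2006).

[12] J. B. Brask, R. Chaves and N. Brunner, *Testing nonlocality of a single photon without a shared reference frame*, arXiv:1212.2019.

[13] R. Horodecki, P. Horodecki and M. Horodecki, Phys. Lett. A **200**, 340 (1995).

[14] M. Sion, Pacific J. Math. **8**, 171 (1958).
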